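\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,booktabs}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Rea}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ff}{{\mathbb F}}

\begin{document}

\title{The Goppa bound is asymptotically exact\\ for AG codes on optimal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Tsfasman-Vl\u{a}du\c{t}-Zink bound is computed from the designed distance of codes on curves that attain the Drinfeld-Vl\u{a}du\c{t} bound. We determine the actual distance of these codes asymptotically. For every such family of curves over a large field, and for every divisor with degree outside two end intervals of length $O(g\log q)$, it exceeds the designed distance by $o(g)$. The excess is $O(g^{1/3})$ when the length is at least $(\sqrt q-1)(g-1)$, and $O(g^{1/4})$ for the Garcia-Stichtenoth tower. The proof extends the Drinfeld-Vl\u{a}du\c{t} argument to a bound for the number of characters of the class group that are nearly trivial on the rational points. Over every square field, it shows that the rational points of an optimal curve generate a subgroup of index $q^{o(g)}$.
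\end{abstract}

\section{Introduction}

To find words of small weight in an algebraic geometric code we represent a given divisor class by a sum of distinct rational points, up to an error term of small degree. \\

Throughout, $X$ is a smooth, projective, absolutely irreducible curve of genus $g\geq 2$ over $\ff_q$, with canonical class $K$. We write $\Pic(X)$ for its group of divisor classes, $\Pic^0(X)$ for the classes of degree zero, and $h$ for the order of $\Pic^0(X)$. Linear equivalence is denoted by $\sim$, and $\log$ is the natural logarithm.

Fix a sum $D=P_1+\cdots+P_n$ of $n\geq1$ distinct rational points. A divisor $G$ disjoint from $D$ defines two codes. The code $C_L(D,G)$ consists of the vectors $(f(P_1),\ldots,f(P_n))$ with $f$ in the Riemann-Roch space $L(G)$. Its dual $C_\Omega(D,G)$ consists of the residue vectors of the differentials $\omega$ with $(\omega)\geq G-D$. As in \cite{DuuKir,DuuPar}, we attach the class $C=D-G$ to the first code and the class $C=G-K$ to the second.

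\begin{proposition}\cite[Proposition 2.1]{DuuPar}\label{P:d}
If $\deg C>0$, then either code has minimum distance
\[
d(C)=\min\{\deg A : 0\leq A\leq D,\ A\sim C+E \text{ for some } E\geq 0\}.
\]
\end{proposition}
\begin{proof}
The words supported in $A$ form a space isomorphic to $L(A-C)/L(-C)$, and $L(-C)=0$.
\end{proof}

The Goppa bound $d(C)\geq\deg C$ follows. We call $d(C)-\deg C$ the \emph{gain}. For a nonzero code it is at most $g$, by the Singleton bound.

A sequence of pairs $(X,D)$ with $g\to\infty$ has $\limsup n/g\leq\sqrt q-1$ \cite{DriVla}. It is called \emph{optimal} if $n/g\to\sqrt q-1$. Optimal sequences exist for every square $q$ \cite{Iha81,TVZ,GarSti}. Applied to them, the Goppa bound gives the TVZ bound
\[
R+\delta\;\geq\;1-\frac1{\sqrt q-1}
\]
for the rate $R$ and the relative distance $\delta$. A gain of $\varepsilon g$, however small $\varepsilon>0$, would give linear codes above this line. We prove that no choice of optimal sequence and no choice of divisors has such a gain, once the designed distance is at least a constant times $g\log q$ away from $0$ and $n$ (Theorem \ref{T:main} and Corollary \ref{C:tvz}).

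The result has two limitations. With our constants, which are not optimized, the range of degrees is nonempty only for large fields; $q\geq2^{24}$ suffices. And we obtain nothing for curves that are far from optimal, so we do not prove that the TVZ bound is the best possible for all curves.

\section{Class group bounds}

Actual distances are known in special cases, notably for one-point and two-point Hermitian codes \cite{YanKum,HomKim}. For general curves, the main tool is the order bound of Feng and Rao \cite{FenRao}, with its extensions by Beelen \cite{Bee}, Duursma and Park \cite{DuuPar}, and Duursma and Kirov \cite{DuuKir}; see \cite{DKP} for a comparison. These bounds make no use of the fact that $A$ consists of rational points. For $\deg C\geq2g$ the class $C$ has no base points, and they return $\deg C$.

Counting arguments do use that fact. Vl\u{a}du\c{t} \cite{Vla} and Xing \cite{Xin} compare the number of pairs $(A,E)$ with $h$. They find classes with a gain proportional to $g$ when $\binom{n}{\deg C}$ is exponentially smaller than $h$. On optimal curves over a large field this happens for $\deg C$ within $O(g)$ of the two ends. In between, averaging shows that \emph{some} classes have no gain and exponentially many words of minimum weight \cite{ABV}. Averaging gives no information about the best class, and there is an obstruction that acts in all degrees.

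Let $H\subseteq\Pic(X)$ be generated by $P_1,\ldots,P_n$, and let $h_D$ be its index. Let $a_i$ be the number of effective divisors of degree $i$.

\begin{proposition}\label{P:class}
If $a_0+\cdots+a_t<h_D$, then in every positive degree there is a class $C$ with $d(C)>\deg C+t$.
\end{proposition}
\begin{proof}
Some coset of $H$ contains no effective divisor of degree at most $t$. Since $P_1\in H$, this coset contains classes of every degree. Take $-C$ in the coset. If $0\leq A\leq D$ and $A\sim C+E$ with $E\geq0$, then $E$ lies in the coset, and $\deg E>t$.
\end{proof}

The obstruction occurs on asymptotically good curves. Suppose that $X$ and the $P_i$ are defined over a subfield $\ff_{q_0}$, a standard source of large indices (cf.\ \cite{CouGas}). With $Z$ the zeta function of $X/\ff_q$, the Weil bounds give
\[
h_D\geq\Bigl(\frac{\sqrt q-1}{\sqrt{q_0}+1}\Bigr)^{2g},\qquad
a_0+\cdots+a_t\leq(2q)^t\,Z\Bigl(\frac1{2q}\Bigr)\leq3\,(2q)^t\,e^{g/\sqrt q}.
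\]
For fixed $q_0$ and $\varepsilon>0$, and for $q$ large enough, the gain can therefore exceed $(1-\varepsilon)g$ in every degree. Thus an upper bound for the gain has to use that the curve is close to optimal, and it has to control $h_D$.

\section{Explicit formulas}

A \emph{character} is a homomorphism from $\Pic(X)$ to the unit circle. Two characters are \emph{equivalent} if they agree on $\Pic^0(X)$, that is, if their quotient is $F\mapsto u^{\deg F}$ for some $|u|=1$. There are $h$ equivalence classes. We measure how far a character is from being trivial on $D$ by
\[
\|\chi\|^2=\sum_{i=1}^n\bigl(1-\Rea\chi(P_i)\bigr)=\frac12\sum_{i=1}^n|1-\chi(P_i)|^2 .
\]
The triangle inequality gives $\|\chi\overline{\chi'}\|\leq\|\chi\|+\|\chi'\|$.

For a character $\psi$ and for $m\geq1$, let
\[
N_m(\psi)=\sum_{\deg P\mid m}\deg P\cdot\psi(P)^{m/\deg P},
\]
where $P$ runs over places. Let $B_m$ be the number of places of degree $m$. We use Weil's theorem in the following form \cite[Chapter 9]{Ros}. If $\psi$ is not equivalent to $1$, then there are real numbers $\theta_1,\ldots,\theta_{2g-2}$ with
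\begin{equation}\label{E:weil}
N_m(\psi)=-q^{m/2}\sum_{j=1}^{2g-2}e^{im\theta_j}\qquad(m\geq1).
\end{equation}
For the trivial character we use \cite[Theorem 5.2.3, Corollary 5.2.10]{Sti}
\begin{equation}\label{E:count}
N_m(1)\leq q^m+1+2gq^{m/2},\qquad mB_m\geq q^m-(2+7g)q^{m/2}.
\end{equation}
In particular,
\begin{equation}\label{E:places}
mB_m\geq\tfrac9{10}\,q^m\qquad\text{if } q^{m/2}\geq90g .
\end{equation}
The places of degree less than $m$ contribute at most $N_m(1)-mB_m$ to $|N_m(\psi)|$. Hence, for $\psi$ not equivalent to $1$,
\begin{equation}\label{E:primes}
m\,\Bigl|\sum_{\deg P=m}\psi(P)\Bigr|\leq12g\,q^{m/2}.
\end{equation}

Define
\[
\Delta=g-1-\frac n{\sqrt q-1},\qquad
\kappa=\sum_{m\geq1}m^2q^{-m/2}=\frac{\sqrt q\,(\sqrt q+1)}{(\sqrt q-1)^3}.
\]
The number $\Delta$ may be negative, and a sequence is optimal precisely when $\Delta=o(g)$. For large $q$, the constant $\kappa$ is close to $q^{-1/2}$. The next proposition is the argument of Drinfeld-Vl\u{a}du\c{t} \cite{DriVla} and Serre \cite{Ser}, applied to a character. The places outside $D$ are usually discarded, and we keep them.

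\begin{proposition}\label{P:explicit}
For every integer $b\geq1$ there are numbers $\varphi_m\in[0,1]$, with $\varphi_m=0$ for $m\geq5b$ and $\varphi_m\geq4/5$ for $m\leq b$, such that
\[
W(\psi)=\sum_{m\geq1}\varphi_m\,q^{-m/2}
\sum_{\substack{\deg P\mid m\\ P\neq P_1,\ldots,P_n}}\deg P\cdot\Rea\bigl(\psi(P)^{m/\deg P}\bigr)
\]
satisfies
\[
W(\psi)\;\leq\;\Delta+\frac{\kappa n}{5b^2}+\kappa\|\psi\|^2
\]
for every character $\psi$ that is not equivalent to $1$.
\end{proposition}
\begin{proof}
Let $u_j=\sin(\pi j/(5b))$ for $0\leq j\leq5b$, and $u_j=0$ for other integers $j$. Put $\varphi_m=\sum_ju_ju_{j+m}/\sum_ju_j^2$. Then $0\leq\varphi_m\leq1$, $\varphi_m=0$ for $m\geq5b$, and $\varphi_1=\cos(\pi/(5b))$. The triangle inequality gives $\sum_j(u_{j+m}-u_j)^2\leq m^2\sum_j(u_{j+1}-u_j)^2$, so that
\[
1-\varphi_m\leq m^2(1-\varphi_1)\leq\frac{m^2}{5b^2}.
\]
For real $\theta$,
\[
1+2\sum_{m\geq1}\varphi_m\cos m\theta=\Bigl|\sum_ju_je^{ij\theta}\Bigr|^2\Big/\sum_ju_j^2\;\geq\;0 .
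\]
Summation over the angles in (\ref{E:weil}) yields
\[
\sum_{m\geq1}\varphi_m\,q^{-m/2}\Rea N_m(\psi)\leq g-1 .
\]
The left side is $W(\psi)$ plus the contribution of $P_1,\ldots,P_n$. Since $1-\Rea(z^m)\leq m^2(1-\Rea z)$ for $|z|=1$, that contribution is at least
\[
\sum_{m\geq1}q^{-m/2}\bigl(n\varphi_m-m^2\|\psi\|^2\bigr)\geq\frac n{\sqrt q-1}-\frac{\kappa n}{5b^2}-\kappa\|\psi\|^2 .\qedhere
\]
\end{proof}

\section{Extension of the Drinfeld-Vl\u{a}du\c{t} bound}

For $x\geq0$, let $M(x)$ be the number of equivalence classes that contain a character with $\|\chi\|^2\leq x$. Call an integer $\ell$ \emph{admissible} for $(X,D)$ if
\[
\ell\geq30,\qquad q^{\ell/6}\geq90g,\qquad \Delta+\frac{\kappa n}{5\ell^2}\leq\frac\ell3 .
\]
The last condition holds for $\ell\geq3\max\{\Delta,0\}+(\kappa n)^{1/3}$. Thus the least admissible integer satisfies
\begin{equation}\label{E:ell}
\ell\;\leq\;3\max\{\Delta,0\}+(\kappa n)^{1/3}+6\log_q(90g)+31 .
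\end{equation}

\begin{theorem}\label{T:count}
Let $\ell$ be admissible and let $x\geq0$. Then
\[
M(x)\leq q^{7b/2},\qquad\text{for } b=\ell+\lceil12\kappa x\rceil .
\]
\end{theorem}

We will show that among the quotients of any large set of characters there is one for which $W$ is large, and compare this with Proposition \ref{P:explicit}. Averaging against a square to detect a large value is Soundararajan's resonance method \cite{Sou}. Discarding unknown terms by positivity is a device used in that setting by Aistleitner, Mahatab and Munsch \cite{AMM}. Quotients of exceptional characters appear in the Hal\'asz-Montgomery method \cite{Mon}. Here they supply the positivity, so that we need no information about the relations among places in $\Pic(X)$.

Call a function of $\psi$ \emph{positive definite} if it is a finite sum $\sum_Fc_F\,\psi(F)$ with $F\in\Pic(X)$ and $c_F\geq0$. Sums and products of such functions are positive definite. So is $\Rea\psi(F)=\frac12(\psi(F)+\psi(-F))$.

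\begin{lemma}\label{L:pos}
Let $V,W$ be real valued functions of $\psi$, and let $0\leq U<a$ be constants. Assume that $V$, $W-V$ and $V^2-a^2$ are positive definite. If $\chi_1,\ldots,\chi_M$ are characters with $W(\chi_i\overline{\chi_j})\leq U$ for all $i\neq j$, then
\[
M\leq\frac{W(1)\,(V(1)+a)^2}{2a^2(a-U)} .
\]
\end{lemma}
\begin{proof}
Average over the $M^2$ quotients $\psi=\chi_i\overline{\chi_j}$. The average of $\psi(F)$ is $|M^{-1}\sum_i\chi_i(F)|^2$, so every positive definite function has a nonnegative average. Now
\begin{align*}
(W-U)(V+a)^2={}&(W-V)(V+a)^2+(V^2-a^2)(V+a)\\
&+(a-U)\bigl((V^2-a^2)+2aV\bigr)+2a^2(a-U).
\end{align*}
The first three terms on the right are positive definite, so the left side has average at least $2a^2(a-U)$. On the other hand, the left side is at most $0$ for $i\neq j$. For each of the $M$ pairs with $i=j$ it is at most $W(1)(V(1)+a)^2$.
\end{proof}

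\begin{lemma}\label{L:res}
Let $b\geq30$ be an integer with $q^{b/6}\geq90g$, and let $W$ be as in Proposition \ref{P:explicit}. Put $a=7b/20$ and
\[
V(\psi)=\frac45\sum_{b/3<m\leq b}m\,q^{-m/2}\sum_{\deg P=m}\Rea\psi(P).
\]
Then $V$, $W-V$ and $V^2-a^2$ are positive definite, and
\[
W(1)\leq4q^{5b/2},\qquad V(1)+a\leq4q^{b/2}.
\]
\end{lemma}
\begin{proof}
Write $V=\sum_Pc_P\Rea\psi(P)$, with $c_P>0$. The places that occur are not rational, and $\varphi_m\geq4/5$ for $m\leq b$. Thus every term of $V$ occurs in $W$ with at least the same coefficient, and $V$ and $W-V$ are positive definite. In the expansion of $V^2$ all coefficients are nonnegative. By (\ref{E:places}), the products $\psi(P)\psi(-P)$ alone contribute the constant
\[
\frac12\sum_Pc_P^2=\frac8{25}\sum_{b/3<m\leq b}m^2q^{-m}B_m
\geq\frac8{25}\cdot\frac9{10}\cdot\frac{4b^2}9=\frac{16}{125}\,b^2>a^2 .
\]
Hence $V^2-a^2$ is positive definite. For an integer $k\geq b$ we have $q^{k/2}\geq90g\cdot2^{k/3}\geq45gk$, and (\ref{E:count}) gives
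\[
a+\sum_{m\leq k}q^{-m/2}N_m(1)\leq\frac{q^{k/2}}{1-2^{-1/2}}+4gk\leq4q^{k/2}.
\]
The two upper bounds follow with $k=5b$ and $k=b$.
\end{proof}

\begin{proof}\emph{(Theorem \ref{T:count})}
Choose $M=M(x)$ pairwise inequivalent characters with $\|\chi_i\|^2\leq x$. For $i\neq j$, the quotient $\psi=\chi_i\overline{\chi_j}$ is not equivalent to $1$, and $\|\psi\|^2\leq4x$. By Proposition \ref{P:explicit},
\[
W(\psi)\leq\Delta+\frac{\kappa n}{5b^2}+4\kappa x\leq\frac\ell3+4\kappa x\leq\frac b3 .
\]
Apply Lemma \ref{L:pos} with $U=b/3$ and with $V$ and $a$ from Lemma \ref{L:res}. The numerator is at most $64q^{7b/2}$. The denominator is $49b^3/12000$, which exceeds $64$ for $b\geq30$.
\end{proof}

The case $x=0$ bounds the obstruction in Proposition \ref{P:class}, over every finite field.

\begin{corollary}\label{C:index}
If $\ell$ is admissible, then $h_D\leq q^{7\ell/2}$. For an optimal sequence, $h_D=q^{o(g)}$.
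\end{corollary}
\begin{proof}
The $h_D$ characters of $\Pic(X)/H$ have $\|\chi\|=0$. They agree at $P_1$, so they are pairwise inequivalent. The second claim follows from (\ref{E:ell}).
\end{proof}

By class field theory, $h_D$ is the degree of the largest unramified abelian cover in which $D$ splits completely. For modular curves of principal level, Ihara \cite{Iha75} showed that the supersingular points split completely in no nontrivial unramified cover. The corollary is a weak abelian form of that theorem, whose only hypothesis is the number of points.

\section{Upper bound for the minimum distance}

For codes we need all values of $x$, since a divisor $A\leq D$ uses each point only once. What matters in Theorem \ref{T:count} is that the bound for $\log M(x)$ is linear in $x$, with a slope that is small when $q$ is large.

\begin{theorem}(Main theorem)\label{T:main}
Let $\ell$ be admissible for $(X,D)$. Let $C$ be any divisor class such that $w=\deg C+8\ell$ satisfies
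\begin{equation}\label{E:range}
\frac wn\Bigl(1-\frac wn\Bigr)\geq50\,\kappa\log q .
\end{equation}
Then there are at least $\binom nw/(2h)$ divisors $0\leq A\leq D$, and in particular there is at least one, such that $A\sim C+Q$ for some place $Q$ of degree $8\ell$. If $\deg C>0$, then
\[
\deg C\;\leq\;d(C)\;\leq\;\deg C+8\ell .
\]
\end{theorem}

Condition (\ref{E:range}) implies $0<w<n$. Let $\tau=w(n-w)/n^2$. For a character $\chi$, let $x(\chi)$ be the minimum of $\|\chi'\|^2$ over the characters $\chi'$ equivalent to $\chi$, and let
\[
e_w(\chi)=\sum_{0\leq A\leq D,\ \deg A=w}\chi(A).
\]

\begin{lemma}\label{L:sym}
For every character, $|e_w(\chi)|\leq(n+1)\binom nw e^{-\tau x(\chi)}$.
\end{lemma}
\begin{proof}
Let $\rho=w/(n-w)$, so that $\tau=\rho/(1+\rho)^2$. For $|z|=1$,
\[
|1+\rho z|^2=(1+\rho)^2\bigl(1-2\tau(1-\Rea z)\bigr)\leq(1+\rho)^2e^{-2\tau(1-\Rea z)}.
\]
The sum $e_w(\chi)$ is the coefficient of $Y^w$ in $\prod_i(1+\chi(P_i)Y)$. For $|u|=1$, the numbers $u\chi(P_i)$ are the values of a character equivalent to $\chi$. Cauchy's estimate on $|Y|=\rho$ therefore gives
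\[
|e_w(\chi)|\leq\rho^{-w}(1+\rho)^ne^{-\tau x(\chi)}.
\]
Finally, $\binom nw\rho^w$ is the largest of the $n+1$ terms in the expansion of $(1+\rho)^n$.
\end{proof}

\begin{lemma}\label{L:sum}
Under (\ref{E:range}), and with $\chi$ running over representatives of the $h$ equivalence classes,
\[
\sum_\chi e^{-\tau x(\chi)}\leq\tfrac{25}4\,q^{7(\ell+1)/2}.
\]
\end{lemma}
\begin{proof}
By Theorem \ref{T:count}, $M(x)\leq q^{7(\ell+1)/2}e^{\lambda x}$, where $\lambda=42\kappa\log q\leq\frac{21}{25}\tau$. Thus
\[
\sum_\chi e^{-\tau x(\chi)}=\int_0^\infty\tau e^{-\tau x}M(x)\,dx\leq\frac\tau{\tau-\lambda}\,q^{7(\ell+1)/2}.\qedhere
\]
\end{proof}

\begin{proof}\emph{(Theorem \ref{T:main})}
Let $s=8\ell$. Let $\nu$ be the number of pairs $(A,Q)$, with $0\leq A\leq D$ of degree $w$ and $Q$ a place of degree $s$, such that $A\sim C+Q$. The class $A-C-Q$ always has degree zero, so orthogonality on $\Pic^0(X)$ gives
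\[
h\nu=\sum_\chi\overline{\chi(C)}\;e_w(\chi)\sum_{\deg Q=s}\overline{\chi(Q)}.
\]
Here $\chi$ runs over representatives of the equivalence classes, one of which is $1$.

The term for $\chi=1$ is $\binom nwB_s$, and $sB_s\geq\frac9{10}q^{8\ell}$ by (\ref{E:places}). By (\ref{E:primes}), Lemma \ref{L:sym} and Lemma \ref{L:sum}, the other terms have total absolute value at most
\[
(n+1)\binom nw\cdot\frac{25}4\,q^{7(\ell+1)/2}\cdot\frac{12g\,q^{4\ell}}s .
\]
We have $n+1\leq q+2+2g\sqrt q\leq3gq$. Admissibility gives $g^2\leq q^{\ell/3}/8100$ and $\ell\geq30$. The ratio of the error to the term for $\chi=1$ is therefore at most
\[
250\,g^2q^{9/2-\ell/2}\leq\frac{250}{8100}\,q^{9/2-\ell/6}<\frac12 .
\]
Hence $\nu\geq\binom nwB_s/(2h)$. Each $A$ occurs in at most $B_s$ pairs, which proves the first claim. The second follows from Proposition \ref{P:d}.
\end{proof}

The place $Q$ is not rational, so the class $A-C$ has no rational base point. This gives the same precision for cosets of codes, or equivalently for the secret sharing schemes of Chen and Cramer \cite{CheCra}. Let $P$ be a rational point outside $D$ and $G$. For $f\in L(G)$, the secret is $f(P)$ and the shares are the values $f(P_i)$. A set of shares $0\leq T\leq D$ is \emph{qualified} if $L(G-T)=L(G-T-P)$. By the Riemann-Roch theorem, every set of size greater than $\deg G$ is qualified, and no set of size at most $\deg G-2g$ is qualified. Both thresholds are sharp up to $8\ell$.

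\begin{corollary}\label{C:share}
Let $\ell$ be admissible, and assume that (\ref{E:range}) holds for $w_1=\deg G-8\ell$ and for $w_2=\deg G-2g+1+8\ell$. Then some set of size $w_1$ is not qualified, and some set of size $w_2$ is qualified.
\end{corollary}
\begin{proof}
Condition (\ref{E:range}) also holds for $n-w_1$. The theorem for $C=D-G$ gives a set $T=D-A$ of size $w_1$ with $G-T\sim Q$. Then $P$ is not a base point of $G-T$, and $T$ is not qualified.

The theorem for $C=G-K-P$ gives a set $A$ of size $w_2$ with $K-G+A+P\sim Q$. This class has no base point at $P$, which by the Riemann-Roch theorem means that $L(G-A)=L(G-A-P)$.
\end{proof}

\section{Codes on optimal towers}

In this section $q$ is a fixed square. Every code $C_\Omega(D,G)$ is of the form $C_L(D,G')$ \cite[Proposition 2.2.10]{Sti}, so it suffices to consider the latter.

\begin{corollary}\label{C:tvz}
Take any optimal sequence $(X,D)$ over $\ff_q$, and any divisors $G$ for which the rate of $C_L(D,G)$ tends to $R$. Let
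\[
\delta=1-R-\frac1{\sqrt q-1}.
\]
If $\delta(1-\delta)>50\,\kappa\log q$, then the actual relative distance of $C_L(D,G)$ tends to $\delta$.
\end{corollary}
\begin{proof}
Let $\gamma=1/(\sqrt q-1)$. Since $\kappa\geq\gamma$, the hypothesis implies $\gamma<R<1-\gamma$. The dimension of the code is at most $g$ if $\deg G\leq2g-2$, and at least $n-g$ if $\deg G\geq n$. Thus eventually $2g-2<\deg G<n$, and the dimension is $\deg G-g+1$. It follows that $\deg C/n\to\delta$.

By (\ref{E:ell}) there are admissible integers $\ell=o(n)$. Then (\ref{E:range}) holds eventually, and Theorem \ref{T:main} gives $d(C)=\deg C+o(n)$.
\end{proof}

Table \ref{Table:range} shows intervals in which the corollary applies. Nonlinear codes on the same curves exceed the TVZ bound by $\log_q(1+q^{-3})$ \cite{Elk,StiXin}. In these intervals, no part of that improvement can be obtained with a linear code $C_L(D,G)$ on an optimal sequence.

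\begin{table}[h]
\begin{center}
\begin{tabular}{ccc}
\toprule
$q$ & $50\,\kappa\log q$ (rounded up) & $\delta$ \\
\midrule
$2^{24}$ & $0.2033$ & $[0.29,\ 0.71]$ \\
$2^{28}$ & $0.0593$ & $[0.07,\ 0.93]$ \\
$2^{32}$ & $0.0170$ & $[0.02,\ 0.98]$ \\
$2^{40}$ & $0.0014$ & $[0.002,\ 0.998]$ \\
\bottomrule
\end{tabular}
\end{center}
\caption{Relative distances for which the TVZ bound is exact, for all divisors on all optimal sequences.}
\label{Table:range}
\end{table}

For the classical towers the gain is much smaller than $o(g)$ suggests. Ihara's Shimura curves \cite{Iha81} have $n\geq(\sqrt q-1)(g-1)$ rational points. Then $\Delta\leq0$, and by (\ref{E:ell}) every divisor in the range (\ref{E:range}) has gain $O(g^{1/3})$.

The $k$-th curve in the tower of Garcia and Stichtenoth \cite{GarSti} has $n=(\sqrt q-1)q^{k/2}$ split points, and its genus satisfies $g\leq(q^{k/4}-1)^2$. Then $\Delta\leq-2\sqrt g$, and the last condition for admissibility holds once $\ell^2\geq\kappa n/(10\sqrt g)$. The gain is $O(g^{1/4})$.

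Some restriction on the degree is necessary, by \cite{Vla,Xin}, and some dependence on $\Delta$ is necessary, by the example after Proposition \ref{P:class}. The classes of \cite{Vla,Xin} have degree within $O(g)$ of an end, whereas for large $q$ our range begins near $50g\log q$. We do not know whether a gain proportional to $g$ is possible in between.

\end{document}
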